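# Uniqueness and bounded variation for Fichera's boundary value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first boundary value problem for the operator $-\operatorname{div}(A\nabla u)+b\cdot\nabla u+cu$ when the matrix $A$ is only nonnegative. Fichera constructed weak solutions of finite energy and left their uniqueness open. It has since been proved for particular operators, or under assumptions on how the different parts of the boundary meet. We give a necessary and sufficient condition. In a piecewise smooth domain, the weak solution is unique if and only if the inflow boundary meets the closure of the noncharacteristic boundary in a set of zero area. The condition can fail, even for the heat operator in a smooth planar domain.

We then show that, once the inflow condition is imposed through a suitable trace, the problem is always well posed and its solutions satisfy the energy identity. When $A$ is nonnegative in a neighborhood of the closed domain, the theory extends to all Lipschitz domains. This rests on a global regularity result: for a large zeroth-order coefficient, sources of bounded variation give solutions of bounded variation. No hypoellipticity or rank condition is used.

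## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. This paper concerns the equation
$$Lu:=-\operatorname{div}(A\nabla u)+b\cdot\nabla u+cu=f\quad\text{in }\Omega. \tag{1.1}$$
Throughout, $A\in W^{2,\infty}(\mathbb R^n)$ is a symmetric matrix, $b\in W^{1,\infty}(\mathbb R^n)$, $c\in L^\infty(\Omega)$, and
$$A\ge0\ \text{ on }\overline\Omega,\qquad c-\tfrac12\operatorname{div}b\ge c_0>0\ \text{ in }\Omega. \tag{1.2}$$
This class contains elliptic, parabolic, transport, kinetic and forward-backward equations, as well as equations whose type changes from point to point.

**The parts of the boundary.** Following Fichera [11, 12], set
$$\Sigma_{\rm nc}:=\{A\nu\cdot\nu>0\},\qquad \Sigma_\pm:=\{A\nu=0,\ \pm b\cdot\nu>0\}.$$
These are the noncharacteristic, outflow ($+$) and inflow ($-$) parts of $\partial\Omega$. The boundary conditions are
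$$u=0\ \text{ on }\Sigma_{\rm nc},\qquad u=g\ \text{ on }\Sigma_-. \tag{1.3}$$

**The uniqueness question.** For smooth solutions, multiplying (1.1) by $u$ gives an energy estimate. This estimate also yields a weak solution. However, a weak solution is not an admissible test function, and it is in general singular where two parts of the boundary meet. For a general operator this junction set can be very irregular. Our goal is to decide uniqueness without any a priori assumption on it.

### 1.1. Statement of the main results

We work under either of the following hypotheses.

- **(P)** The boundary is piecewise smooth: there is a closed set $S\subset\partial\Omega$ with $\mathcal H^{n-2}(S)<\infty$ such that $\partial\Omega$ is $C^{1,1}$ near each point of $\partial\Omega\setminus S$.
- **(L)** The boundary is only Lipschitz, and $A\ge0$ on $\mathbb R^n$.

Hypothesis (P) is the classical setting. It allows degeneracies of Keldysh type, such as $x_n\partial_n^2$ in $\{x_n>0\}$. In (L), a cut-off shows that it suffices to have $A\ge0$ near $\overline\Omega$.

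#### 1.1.1. Fichera's weak solutions

Write $\sigma:=A^{1/2}$, $Xu:=\sigma\nabla u$ and $Yu:=b\cdot\nabla u$. Let $H:=\{u\in L^2(\Omega);\ Xu\in L^2(\Omega)\}$ with its Hilbert norm, and let $H_0$ be the closure of $C_c^\infty(\Omega)$ in $H$. The pairing between $H_0'$ and $H_0$ is denoted by $\langle\cdot,\cdot\rangle$. The test functions are
$$\mathcal T:=\{v\in C^1(\overline\Omega);\ v=0\text{ a.e. on }\Sigma_{\rm nc}\}.$$
We will see in Section 1.4 that $\mathcal T\subset H_0$.

**Definition 1.1 (Weak solution).** Let $f\in H_0'$ and $g\in L^2(\Sigma_-,|b\cdot\nu|)$. A function $u\in H_0$ is a *weak solution* of (1.1), (1.3) if there is $u_+\in L^2(\Sigma_+,|b\cdot\nu|)$ such that, for all $v\in\mathcal T$,
$$\int_\Omega\big(Xu\cdot Xv-u\operatorname{div}(bv)+cuv\big)+\int_{\Sigma_+}u_+v\,|b\cdot\nu|=\langle f,v\rangle+\int_{\Sigma_-}gv\,|b\cdot\nu|. \tag{1.4}$$

Fichera takes $u$ and its boundary values in the completion of $\mathcal T$ for the norm $(\|v\|_H^2+\int_{\Sigma_+\cup\Sigma_-}v^2|b\cdot\nu|)^{1/2}$. Since $C_c^\infty(\Omega)\subset\mathcal T\subset H_0$, this gives the same functions $u$.

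Two subsets of $\partial\Omega$ govern the problem.

- $K$ is the support of the restriction of surface measure to $\Sigma_{\rm nc}$. Under (P), it is the closure of $\Sigma_{\rm nc}\setminus S$.
- $\Gamma$ is the smallest set, up to null sets, outside which the traces of all functions in $H_0\cap L^\infty\cap W^{1,1}$ vanish.

We will prove that $\partial\Omega\setminus K\subset\Gamma\subset\partial\Omega\setminus\Sigma_{\rm nc}$. We put $\Gamma_\pm:=\Gamma\cap\Sigma_\pm$. **Under (P), one simply has $\Gamma_\pm=\Sigma_\pm$** (Lemma 4.2).

**Theorem 1 (Necessary and sufficient condition for uniqueness).** *Assume (P) or (L). For all $f$ and $g$, a weak solution exists. It is unique if and only if*
$$\mathcal H^{n-1}(\Gamma_-\cap K)=0. \tag{1.5}$$
*When (1.5) fails, the weak solutions form an affine space of infinite dimension.*

For instance, (1.5) holds under (P) if $A$ and $\partial\Omega\setminus S$ are real analytic. Indeed, on each component of $\partial\Omega\setminus S$, the function $A\nu\cdot\nu$ vanishes either identically or on a null set. Smoothness alone is not enough.

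**Example 1.2 (Non-uniqueness for the heat operator).** Let $F\subset(0,1)$ be compact, nowhere dense and of positive measure. Choose $\phi\in C^\infty(\mathbb R)$ with $\{\phi'=0\}=F$. Let $\Omega$ be a bounded $C^\infty$ domain of the $(x,t)$ plane which coincides with $\{t>\phi(x)\}$ near the graph of $\phi|_{[0,1]}$. For $L=\partial_t-\partial_x^2+1$, the part of this graph above $F$ lies in $\Sigma_-\cap K$. Hence weak solutions are not unique.

#### 1.1.2. A formulation which is always well posed

Test functions vanish on $K$ by continuity, so (1.4) does not see the values of $g$ on $K$. The next theorem shows that nothing else is lost. Set
$$W:=\{u\in H_0;\ Yu\in H_0'\},\qquad dm:=\mathbf 1_\Gamma\,|b\cdot\nu|\,d\mathcal H^{n-1},$$
and give $W$ the graph norm. A function $u\in H_0$ belongs to $W$ exactly when $Lu\in H_0'$. Every $u\in W$ has a trace $\gamma u$, which is the limit in $m$-measure of its interior averages (Proposition 2.1).

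**Theorem 2 (Well-posedness and energy identity).** *Assume (P) or (L). For all $f\in H_0'$ and $g\in L^2(\Gamma_-,m)$, there is a unique $u\in W$ such that $Lu=f$ and $\gamma u=g$ on $\Gamma_-$. Moreover, $\gamma u\in L^2(m)$ and*
$$\int_\Omega\Big(|Xu|^2+\big(c-\tfrac12\operatorname{div}b\big)u^2\Big)+\frac12\int_{\Gamma_+}(\gamma u)^2dm=\langle f,u\rangle+\frac12\int_{\Gamma_-}g^2dm. \tag{1.6}$$

#### 1.1.3. Regularity up to the boundary

**Theorem 3 (Solutions of bounded variation).** *Assume (L). There is $\lambda_0$, depending only on $\Omega$, $A$ and $b$, with the following property. Let $c$ be Lipschitz with $c\ge\lambda_0$, let $f\in BV(\Omega)\cap L^2(\Omega)$ and let $g=0$. Then the solution given by Theorem 2 satisfies*
$$\|u\|_{BV(\Omega)}\le C\|f\|_{BV(\Omega)},$$
*where $C$ does not depend on $f$.*

### 1.2. Comments and previous results

**On uniqueness for general operators.** The closest earlier results are those of Oleĭnik [19] and of Phillips and Sarason [21]; see also [20, Chapter I]. They give sufficient conditions for uniqueness. These conditions restrict the size or the regularity of the junction set, and the behavior of the coefficients near it. Stroock and Varadhan [23] obtain uniqueness in a different class, where boundary values are attained along the paths of the associated diffusion. To our knowledge, neither a necessary and sufficient condition nor a general result in Lipschitz domains was available.

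**On particular operators.** The case $A=0$ goes back to Bardos [3]. Baouendi and Grisvard [2] treated $y\partial_x-\partial_y^2$ in a rectangle, using the space $W$ and a Green formula. For kinetic Fokker–Planck equations, traces and uniqueness are studied in [1, 22, 24, 27]. Several of these works allow measurable diffusion coefficients, which we do not. They rely on the product structure of phase space, in which the diffusion is tangent to the spatial boundary. Here no such structure is assumed.

**On the integrability of traces.** Theorem 2 says that a square integrable inflow trace forces a square integrable outflow trace. It does not say that $\gamma$ maps all of $W$ into $L^2(m)$. Niebel and Valentini [18] show that estimates of the latter kind can fail for kinetic operators.

**On regularity.** The smoothness theorem of Kohn and Nirenberg [16] requires the outflow boundary to be separated from the part carrying the data. Without this, Theorem 3 cannot be improved to $W^{1,1}$. For example, the solution of $\partial_1u+\lambda u=1$ in a planar annulus jumps across two tangents to the inner circle.

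Hypoellipticity does not restore $H^1$ regularity either. For $y\partial_x-\partial_y^2$ in a rectangle, Dalibard, Marbach and Rax [8] show that smooth data produce singular profiles at the junction points. These are homogeneous of degree $1/2$ under $(x,y)\mapsto(r^3x,ry)$, so their $x$-derivative is integrable but not square integrable.

$BV$ estimates are classical for degenerate parabolic equations in the whole space [26], and for conservation laws in piecewise smooth domains [4]. The point of Theorem 3 is that the boundary is Lipschitz and may change type arbitrarily.

**On what is not covered.** We only consider solutions of finite energy, and not the very weak $L^p$ solutions also studied in [12, 19]. We do not treat a boundary that is merely Lipschitz when $A$ has no nonnegative extension.

### 1.3. Scheme of proof and plan of the paper

Uniqueness is proved by duality, as in [2] and [8, Appendix A]. The difficulty is to justify Green's formula between an arbitrary $u\in W$ and a solution $z$ of the adjoint problem.

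Section 2 constructs the trace and proves a Green formula with a weight. It adapts the one-sided regularization of Mischler [17] and Boyer [5], and the renormalization of DiPerna and Lions [9]. Section 3 constructs bounded solutions $z$, which under (L) have bounded variation. The main tool is a convex function of $\nabla z$ that vanishes near the boundary.

Section 4 removes the weight from Green's formula. Under (L) we use the $BV$ bound, and under (P) a Hardy inequality adapted to the degeneracy. The theorems are proved in Section 5. Appendix A contains the proofs of the three lemmas stated next.

### 1.4. Functional spaces and regularization

Boundary integrals are taken with respect to $\mathcal H^{n-1}$, and inclusions between subsets of $\partial\Omega$ hold up to null sets. A $BV$ function and its trace are denoted by the same letter. We use the trace theorem and the Gauss–Green formula for $BV$ functions [10, Chapter 5]. The class $C_b^2$ consists of the $C^2$ functions that are bounded together with their first two derivatives. Constants in $\lesssim$ do not depend on the approximation parameters. We set
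$$E:=H_0\cap L^\infty,\qquad\mathcal V:=E\cap W^{1,1},\qquad
\mathcal D:=\begin{cases}W\cap L^\infty\cap BV&\text{under (L)},\\ W\cap L^\infty&\text{otherwise}.\end{cases}$$

The first assertion of the following lemma is due to Freidlin [13] and to Phillips and Sarason [21].

**Lemma 1.3 (Square root).** *If $A\ge0$ on $\mathbb R^n$ and $\nabla^2A$ is bounded, then $\sigma$ is Lipschitz. If $A$ is also smooth and positive definite, then*
$$|\nabla\sigma|^2+|(\partial_k\partial_l\sigma)\,\sigma|\le C_n\|\nabla^2A\|_\infty .$$

Applying this to $\chi^2A$ with $0\le\chi\in C_c^\infty(\Omega)$ shows that $\sigma$ is always locally Lipschitz in $\Omega$. Thus $H$ is well defined.

Since $\Omega$ is Lipschitz, we can choose finitely many nonnegative $\chi_\alpha\in C_c^\infty(\mathbb R^n)$, with sum $1$ near $\overline\Omega$, and probability densities $\rho_\alpha\in C_c^\infty(\mathbb R^n)$ such that, for all small $\varepsilon>0$,
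$$B(x+\varepsilon h,\varepsilon)\subset\Omega\qquad\text{for }x\in\overline\Omega\cap\operatorname{supp}\chi_\alpha,\quad h\in\operatorname{supp}\rho_\alpha. \tag{1.7}$$
Define
$$J_\varepsilon u(x):=\sum_\alpha\chi_\alpha(x)\int u(x+\varepsilon h)\rho_\alpha(h)\,dh.$$
This operator maps distributions on $\Omega$ to $C^\infty(\overline\Omega)$. Its adjoint $J_\varepsilon^*$ maps $L^2(\Omega)$ to $C_c^\infty(\Omega)$. Both are uniformly bounded on every $L^p$ and tend strongly to the identity on $L^2$. For $u\in BV$, we have $\|J_\varepsilon u\|_{W^{1,1}}\lesssim\|u\|_{BV}$ and $J_\varepsilon u\to u$ a.e. on $\partial\Omega$. For $u\in W^{1,1}$, the convergence also holds in $W^{1,1}$.

**Lemma 1.4 (Regularization up to the boundary).**

1. *If $u\in H$, then $J_\varepsilon u\to u$ in $H$.*
2. *A function in $H\cap L^\infty\cap BV$ belongs to $H_0$ if and only if its trace vanishes on $\Sigma_{\rm nc}$.*
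3. *If $u\in W$, then $YJ_\varepsilon u\to Yu$ in the norm of $E'$. Under (L), the convergence holds in $H_0'$.*

By item 1, the chain and product rules hold in $H$. If $\beta\in C^1$ has a bounded derivative, then $u\mapsto\beta(u)$ is continuous on $H$, and it preserves $H_0$ when $\beta(0)=0$. The space $E$ is an ideal of the algebra $H\cap L^\infty$. Moreover, if $\theta\in E$ and $w_k\to w$ in $H$ with a uniform $L^\infty$ bound, then $w_k\theta\to w\theta$ in $H_0$.

By item 2, $\mathcal T\subset\mathcal V\cap\mathcal D$ and $\partial\Omega\setminus K\subset\Gamma\subset\partial\Omega\setminus\Sigma_{\rm nc}$.

**Lemma 1.5 (The set $\Gamma$).** *There is a nonnegative $\theta_*\in\mathcal V$ such that $\Gamma=\partial\Omega\cap\{\theta_*>0\}$. The trace of every function in $E\cap BV$ vanishes outside $\Gamma$.*

In particular, the traces of the functions $\varphi\theta_*$, with $\varphi\in C^\infty(\overline\Omega)$, are dense in $L^1(\Gamma)$.

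## 2. Traces in the energy space

This section uses neither (P) nor (L).

**Proposition 2.1.** *For $u\in W$, the restriction of $J_\varepsilon u$ to $\partial\Omega$ converges in $m$-measure to a function $\gamma u$. The linear map $\gamma$ is continuous from $W$ to the topology of convergence in measure, and $\gamma(\varphi u)=\varphi\gamma u$ for $\varphi\in C^1(\overline\Omega)$.*

*Furthermore, for $u=(u_1,\dots,u_N)\in W^N$, $\Psi\in C_b^2(\mathbb R^N)$ and $\theta\in\mathcal V$,*
$$\int_\Gamma\Psi(\gamma u)\,\theta\;b\cdot\nu=\sum_i\langle Yu_i,\theta\,\partial_i\Psi(u)\rangle+\int_\Omega\Psi(u)\operatorname{div}(b\theta). \tag{2.1}$$

*Proof.* **Step 1.** *A criterion for convergence on the boundary.* Let $v_k\in C^1(\overline\Omega)$ satisfy $v_k\to0$ in $H$ and $Yv_k\to0$ in $E'$. Put $\beta(s):=s^2/(1+s^2)$. For $\theta\in\mathcal V$,
$$\int_\Gamma\beta(v_k)\,\theta\;b\cdot\nu=\int_\Omega\theta\beta'(v_k)Yv_k+\int_\Omega\beta(v_k)\operatorname{div}(b\theta).$$
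The first term on the right tends to zero because $\theta\beta'(v_k)$ is bounded in $E$. The second tends to zero by dominated convergence. Since $0\le\beta\le1$ and the traces of $\mathcal V$ are dense in $L^1(\Gamma)$, the left side still tends to zero when $\theta$ is replaced by $\operatorname{sgn}(b\cdot\nu)$. Hence $v_k\to0$ in $m$-measure.

**Step 2.** *Construction of the trace.* By Lemma 1.4, Step 1 applies to $J_\varepsilon u-J_{\varepsilon'}u$ as $\varepsilon,\varepsilon'\to0$. This defines $\gamma u$. Step 1 also applies to $\varphi J_\varepsilon u-J_\varepsilon(\varphi u)$, which gives the product formula.

Suppose that $u_k\to0$ in $W$. Choose $\varepsilon_k$ so small that $v_k:=J_{\varepsilon_k}u_k$ satisfies the hypotheses of Step 1 and $v_k-\gamma u_k\to0$ in measure. It follows that $\gamma u_k\to0$ in measure.

**Step 3.** *The weighted formula.* The Gauss–Green formula gives (2.1) for $J_\varepsilon u$. The functions $\theta\,\partial_i\Psi(J_\varepsilon u)$ are bounded in $E$ and converge in $H_0$. Also, $YJ_\varepsilon u_i-Yu_i\to0$ in $E'$, and $Yu_i\in H_0'$. Hence the pairings converge. The other two terms converge by dominated convergence. ∎

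If $u\in W\cap BV$, then $\gamma u$ is the usual trace. If $u$ takes its values in a closed interval, so does $\gamma u$. Thus, in (2.1), the bounds on $\Psi$ are only needed on the product of the intervals in which the $u_i$ take their values.

## 3. Bounded solutions and their variation

### 3.1. A gradient estimate independent of the ellipticity

**Proposition 3.1.** *Let $\mathcal O$ be a bounded smooth domain, and let $\xi$ be a smooth vector field with $\xi\cdot\nu\ge2$ on $\partial\mathcal O$. Let $A,b,c$ be smooth, with $A$ positive definite on $\mathbb R^n$ and*
$$\|A\|_{W^{2,\infty}}+\|b\|_{W^{1,\infty}}+\|\xi\|_{W^{2,\infty}}\le M.$$
*There is $\lambda_0=\lambda_0(n,M)$ such that the following holds when $c\ge\lambda_0$. For every positive $f\in C^\infty(\overline{\mathcal O})$, the solution of $Lz=f$ in $\mathcal O$, $z=0$ on $\partial\mathcal O$, satisfies*
$$\|z\|_{W^{1,1}(\mathcal O)}\le C\|f\|_{W^{1,1}(\mathcal O)},\qquad C=C(n,M,\|c\|_{W^{1,\infty}}).$$

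*Proof.* Repeated indices are summed. The solution is smooth on $\overline{\mathcal O}$ and positive inside. By Hopf's lemma, $p:=\nabla z$ satisfies $p=-|p|\nu\neq0$ on $\partial\mathcal O$. Take $\lambda_0\ge1+\|\operatorname{div}b\|_\infty$. Integrating the equation then gives
$$\int z\le\int(c-\operatorname{div}b)z\le\int f. \tag{3.1}$$

**Step 1.** *A convex function which vanishes near the boundary.* Let $\varpi$ be a smooth probability density on $\mathbb R$, supported in $[1/2,3/2]$ and with mean $1$. For $\delta>0$, set $N(p):=(|p|^2+\delta^2)^{1/2}$ and
$$\Phi(x,p):=\int\big(sN(p)+\xi(x)\cdot p\big)_+\varpi(s)\,ds.$$
This function is convex in $p$, and
$$\Phi\ge\max(0,\ |p|+\xi\cdot p),\qquad\Phi(x,0)=\delta. \tag{3.2}$$
It has the form $N\,h(\xi\cdot p/N)$ with $h$ smooth. By homogeneity in $(p,\delta)$,
$$|\partial_x^\alpha\partial_p^{\alpha'}\Phi|\le C(n,M)\,N^{1-|\alpha'|}\qquad\text{for }|\alpha|+|\alpha'|\le2. \tag{3.3}$$
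Finally, $\Phi=0$ where $\xi\cdot p\le-\frac32N(p)$.

From now on, $\Phi$ and its partial derivatives are evaluated at $(x,p(x))$, and $\partial_j[\,\cdot\,]$ denotes the derivative of the composite function. On $\partial\mathcal O$ we have $\xi\cdot p\le-2|p|<0$. So for small $\delta$, all these functions vanish near $\partial\mathcal O$, and no boundary terms appear below.

**Step 2.** *The differentiated equation.* We have
$$cp_k+b\cdot\nabla p_k-\operatorname{div}(A\nabla p_k)=\partial_kA_{ij}\,\partial_ip_j+r_k, \tag{3.4}$$
where $|r_k|\le|\nabla f|+z|\nabla c|+C(n,M)|p|$. We multiply by $\Phi_{p_k}$ and integrate. We write $\mathcal R$ for any quantity bounded in absolute value by $C(n,M)\int N$.

By convexity and (3.2),
$$\int c\,p_k\Phi_{p_k}\ge\lambda_0\int\Phi-\delta\int c.$$
For the transport term, an integration by parts and (3.3) give
$$\int\Phi_{p_k}b\cdot\nabla p_k=\int b_j\big(\partial_j[\Phi]-\Phi_{x_j}\big)=\mathcal R.$$
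Let $D:=\int\Phi_{p_kp_l}\,Xp_k\cdot Xp_l\ge0$. In the same way, the diffusion term equals
$$D+\int A_{ij}\Phi_{x_ip_k}\partial_jp_k=D+\int A_{ij}\big(\partial_j[\Phi_{x_i}]-\Phi_{x_ix_j}\big)=D+\mathcal R.$$

**Step 3.** *The commutator.* Since $\partial_ip_j$ is symmetric,
$$\partial_kA_{ij}\,\partial_ip_j=2\big((\partial_k\sigma)\sigma\big)_{ji}\,\partial_ip_j.$$
By Lemma 1.3, the matrix $(\partial_k\sigma)\sigma$ and its first derivatives are bounded in terms of $n$ and $M$. Put $\eta_k:=(\partial_k\sigma)p$ and integrate by parts in $x_i$:
$$\int\Phi_{p_k}\partial_kA_{ij}\,\partial_ip_j=-2\int\Phi_{p_kp_l}\,\eta_k\cdot Xp_l+\mathcal R\le D+\int\Phi_{p_kp_l}\,\eta_k\cdot\eta_l+\mathcal R=D+\mathcal R.$$
The inequality uses the nonnegativity of the matrix $(\Phi_{p_kp_l})$. The last equality uses (3.3) and $|\eta_k|\le C(n,M)|p|$.

**Step 4.** *Conclusion.* The two occurrences of $D$ cancel. Letting $\delta\to0$ and using (3.2), we obtain, with $C_1=C_1(n,M)$,
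$$\lambda_0\int(|p|+\xi\cdot p)\le C_1\int\big(|p|+|\nabla f|+z|\nabla c|\big).$$
Now $\int\xi\cdot p=-\int z\operatorname{div}\xi$ is controlled by (3.1). It suffices to require also $\lambda_0\ge C_1+1$. ∎

### 3.2. Passage to the limit

We use the approximation theorem of Nečas and Verchota [25, Theorem 1.12]. It provides smooth domains $\Omega_j\Subset\Omega$ exhausting $\Omega$, with outer normals $\nu_j$, and a single field $\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ such that $\xi\cdot\nu_j\ge2$ on $\partial\Omega_j$ for all $j$.

By mollifying $A$ and adding $I/j$, we obtain smooth matrices $A_j$, bounded in $W^{2,\infty}$, with
$$A+\frac{I}{2j}\le A_j\le A+\frac{2I}{j}.$$
Let $b_j$ be mollifications of $b$. We fix $\lambda_0\ge1+\|\operatorname{div}b\|_{L^\infty(\mathbb R^n)}$. Under (L), we take it large enough for Proposition 3.1 to apply to $(A_j,\pm b_j,\xi)$ for every $j$.

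**Proposition 3.2.** *Let $c\ge\lambda_0$ be Lipschitz and let $f\in C^\infty(\overline\Omega)$ be positive. There is a nonnegative $z\in\mathcal D$ with $Lz=f$ and $\gamma z=0$ on $\Gamma_-$. Under (L), $\|z\|_{BV}\lesssim\|f\|_{W^{1,1}}$.*

*Proof.* **Step 1.** *Uniform bounds.* Let $c_j\ge\lambda_0$ be mollifications of a Lipschitz extension of $c$. Let $z_j$ solve the homogeneous Dirichlet problem in $\Omega_j$ with coefficients $A_j,b_j,c_j$ and source $f$, and extend it by zero. The maximum principle and the energy estimate give
$$0\le z_j\le\lambda_0^{-1}\max f,\qquad\int A_j\nabla z_j\cdot\nabla z_j\le C.$$
Along a subsequence, $z_j\rightharpoonup z$ in $H_0$, with $0\le z\in E$. Under (L), Proposition 3.1 and lower semicontinuity give the $BV$ bound. Moreover, $(A_j-A)\nabla z_j\to0$ in $L^2$, because
$$|(A_j-A)\nabla z_j|^2\le\frac2j\,A_j\nabla z_j\cdot\nabla z_j.$$
Hence $Lz=f$ in $\Omega$, and $z\in\mathcal D$.

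**Step 2.** *The inflow condition.* On $\partial\Omega_j$ we have $A_j\nabla z_j\cdot\nu_j\le0$. Testing the equation for $z_j$ with a nonnegative $\theta\in C^1(\overline\Omega)$ and passing to the limit yields
$$\int_\Omega\big(Xz\cdot X\theta+cz\theta-f\theta\big)\le\int_\Omega z\operatorname{div}(b\theta).$$
This extends to nonnegative $\theta\in\mathcal V$, since $z$ is bounded and $J_\varepsilon\theta\to\theta$ in $H\cap W^{1,1}$. For such $\theta$, the left side is $-\langle Yz,\theta\rangle$. By (2.1),
$$\int_\Gamma\gamma z\;\theta\;b\cdot\nu\ge0.$$
Taking $\theta=\varphi\theta_*$ with arbitrary smooth $\varphi\ge0$, we find $\gamma z\;b\cdot\nu\ge0$ on $\Gamma$. Since $\gamma z\ge0$, it vanishes on $\Gamma_-$. ∎

## 4. Green's formula

For $u,v\in W$, define the continuous symmetric form
$$[u,v]:=\langle Yu,v\rangle+\langle Yv,u\rangle+\int_\Omega uv\operatorname{div}b.$$

**Proposition 4.1.** *Assume (P) or (L). Let $u\in W$, $z\in\mathcal D$, and $\beta\in C_b^2(\mathbb R)$ with $\beta(0)=0$. Then*
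$$\int_\Gamma\beta(\gamma u)\,\gamma z\;b\cdot\nu=\langle Yu,\beta'(u)z\rangle+\langle Yz,\beta(u)\rangle+\int_\Omega\beta(u)z\operatorname{div}b. \tag{4.1}$$
*If $\gamma u\,\gamma z\in L^1(m)$, then*
$$[u,z]=\int_\Gamma\gamma u\,\gamma z\;b\cdot\nu. \tag{4.2}$$

Formula (4.2) follows from (4.1) with $\beta_k(s)=k\tanh(s/k)$, since $\beta_k(u)\to u$ and $\beta_k'(u)z\to z$ in $H_0$. We prove (4.1) separately under each hypothesis.

### 4.1. Lipschitz domains

Here $Yz$ is both an element of $H_0'$ and a finite measure $\mu:=b\cdot Dz$ on $\Omega$. We compare the two pairings, in the spirit of Brezis and Browder [6].

*Proof of (4.1) under (L).* Let $w_\varepsilon:=\beta(J_\varepsilon u)$. By Lemma 1.5 and the Gauss–Green formula,
$$\int_\Gamma w_\varepsilon z\;b\cdot\nu=\int_\Omega z\beta'(J_\varepsilon u)YJ_\varepsilon u+\int_\Omega w_\varepsilon\,d\mu+\int_\Omega w_\varepsilon z\operatorname{div}b.$$
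The terms not involving $\mu$ converge as in Step 3 of the proof of Proposition 2.1.

Choose $u_\varepsilon\in C_c^\infty(\Omega)$ tending to $u$ in $H$, and set $\widetilde w_\varepsilon:=\beta(u_\varepsilon)$. These functions have compact support, so
$$\int\widetilde w_\varepsilon\,d\mu=\langle Yz,\widetilde w_\varepsilon\rangle\to\langle Yz,\beta(u)\rangle.$$
For $\chi\in C_c^\infty(\Omega;[0,1])$,
$$\Big|\int(w_\varepsilon-\widetilde w_\varepsilon)\,d\mu\Big|\le\big|\langle Yz,\chi(w_\varepsilon-\widetilde w_\varepsilon)\rangle\big|+2\|\beta\|_\infty\,|\mu|\big(\Omega\cap\{\chi\ne1\}\big).$$
The first term tends to zero, because $\chi(w_\varepsilon-\widetilde w_\varepsilon)\to0$ in $H_0$. Since $\mu$ is finite, the second is arbitrarily small for a suitable $\chi$. ∎

### 4.2. Piecewise smooth domains

Assume (P) and fix a point of $\partial\Omega\setminus S$. In suitable orthonormal coordinates centered there, $\Omega=\{d>0\}$ near the closure of $Q:=\{|x'|<r,\ |d|<r\}$. Here $d:=x_n-\phi(x')$ and $\phi\in C^{1,1}$. For $0<\delta\le1$, set
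$$a(x'):=(A\nabla d\cdot\nabla d)(x',\phi(x')),\qquad\ell:=\delta a,\qquad\theta_\delta:=\frac{d}{d+\ell}.$$
Thus $\theta_\delta$ cuts off a layer whose width is proportional to the normal diffusion.

**Lemma 4.2.** *For $\zeta\in C_c^\infty(Q)$, the function $\zeta\theta_\delta$ belongs to $\mathcal V$ and has trace $\zeta\mathbf 1_{\{a=0\}}$. Consequently $\Gamma=\partial\Omega\setminus\Sigma_{\rm nc}$.*

*If $w\in E$ vanishes outside a compact subset of $Q$, then, as $\delta\to0$,*
$$w\theta_\delta\rightharpoonup w\ \text{ in }H_0,\qquad\int_\Omega|w||\nabla\theta_\delta|\to0. \tag{4.3}$$

*Proof.* **Step 1.** *Pointwise bounds.* The matrix $A(x',\phi(x'))$ is nonnegative and $C^{1,1}$ near $\{|x'|\le r\}$. By Lemma 1.3 and a cut-off, its square root is Lipschitz. Hence $\sqrt a$ is Lipschitz. Since $\nabla d$ depends only on $x'$, we have in $Q\cap\Omega$
$$|\nabla\ell|\lesssim\sqrt\ell,\qquad\big||Xd|^2-a\big|\lesssim d. \tag{4.4}$$
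Set $\omega:=\ell/(d+\ell)^2$ and $\kappa:=\omega|Xd|$. The integral of $\omega$ along each vertical line is at most $1$. From (4.4),
$$|\nabla\theta_\delta|\lesssim\omega+\sqrt\omega,\qquad|X\theta_\delta|\lesssim\kappa+\sqrt\omega,\qquad\kappa^2\lesssim\omega/\delta. \tag{4.5}$$
So $\zeta\theta_\delta\in H\cap L^\infty\cap W^{1,1}$, with the stated trace. Lemma 1.4 gives $\zeta\theta_\delta\in\mathcal V$. As $S$ has zero area, the description of $\Gamma$ follows.

**Step 2.** *A Hardy inequality.* Let $q:=\ell^2/(d+\ell)^3\le\omega$. By (4.4), $\nabla q=-3\omega^2\nabla d+O(\omega^{3/2})$. Since $\operatorname{div}(A\nabla d)$ is bounded,
$$\operatorname{div}(qA\nabla d)=-3\kappa^2+O(\omega+\kappa\sqrt\omega).$$
For $w\in C_c^1(Q\cap\Omega)$, integration by parts gives
$$\Big|\int w^2\operatorname{div}(qA\nabla d)\Big|\le2\int|w||Xw|\kappa.$$
By Young's inequality, uniformly in $\delta$,
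$$\int w^2\kappa^2\lesssim\int|Xw|^2+\int w^2\omega\lesssim\|w\|_E^2. \tag{4.6}$$
A function $w$ as in the statement is a limit in $H$ of uniformly bounded functions of $C_c^1(Q\cap\Omega)$. By Fatou's lemma, $\int w^2\kappa^2$ is bounded uniformly in $\delta$ for this $w$ too. By (4.5), $w\theta_\delta$ is bounded in $H_0$. It converges to $w$ in $L^2$, which proves the first claim of (4.3).

**Step 3.** *The full gradient.* Fix $R>1$. For small $\delta$, (4.4) gives $|Xd|^2\ge a/2$ on $\{d\le R\ell\}$. On that set, therefore, $\omega\le2\delta(1+R)^2\kappa^2$. On $\{d>R\ell\}$, the vertical integrals of $\omega$ are at most $1/(1+R)$. By Step 2,
$$\limsup_{\delta\to0}\int w^2\omega\lesssim\frac{\|w\|_\infty^2}{1+R}.$$
Hence $\int w^2\omega\to0$. We conclude with (4.5) and the Cauchy–Schwarz inequality. ∎

*Proof of (4.1) under (P).* Suppose first that $z$ vanishes outside a compact subset of $Q$. Take $\zeta\in C_c^\infty(Q)$ equal to $1$ near that set. Formula (2.1) for the pair $(u,z)$, with $\Psi(s,t)=\beta(s)t$ and the weight $\zeta\theta_\delta$, reads
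$$\int_\Gamma\beta(\gamma u)\gamma z\;b\cdot\nu=\langle Yu,\theta_\delta\beta'(u)z\rangle+\langle Yz,\theta_\delta\zeta\beta(u)\rangle+\int_\Omega\beta(u)z\operatorname{div}(b\theta_\delta).$$
We let $\delta\to0$. By (4.3) and the identity $\zeta Yz=Yz$, we obtain (4.1).

If $z$ has compact support in $\Omega$, an interior cut-off serves as the weight. By a partition of unity, (4.1) therefore holds whenever $z$ vanishes near $S$.

A compact set of finite $\mathcal H^{n-2}$ measure has zero $H^1$ capacity (see [10, Section 4.7]; for $n=2$ the set is finite). So there are smooth functions $\chi_k$ with values in $[0,1]$, vanishing near $S$, such that $\chi_k\to1$ in $H^1(\Omega)$. We apply (4.1) to $\chi_kz$ and write
$$\langle Y(\chi_kz),\beta(u)\rangle=\langle Yz,\chi_k\beta(u)\rangle+\int_\Omega z\beta(u)Y\chi_k.$$
Every term converges, because $\chi_kw\to w$ in $H_0$ for $w\in E$ and $\chi_k\to1$ in $L^2(\partial\Omega)$. ∎

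## 5. Well-posedness and the uniqueness criterion

In this section we assume (P) or (L). The formal adjoint $L^*$ has coefficients $(A,-b,c-\operatorname{div}b)$, which also satisfy (1.2). For $u,v\in W$,
$$\langle Lu,v\rangle-\langle L^*v,u\rangle=[u,v], \tag{5.1}$$
$$\langle Lu,u\rangle=\int_\Omega\Big(|Xu|^2+\big(c-\tfrac12\operatorname{div}b\big)u^2\Big)+\tfrac12[u,u]. \tag{5.2}$$
Let $W_\pm:=\{u\in W;\ \gamma u=0\text{ on }\Gamma_\pm\}$. These subspaces are closed by Proposition 2.1, and changing $b$ into $-b$ exchanges them.

### 5.1. Vanishing inflow data

**Proposition 5.1.** *The space $\mathcal D\cap W_-$ is dense in $W_-$. Every $u\in W_-$ satisfies $[u,u]=\|\gamma u\|_{L^2(m)}^2$, and $L:W_-\to H_0'$ is an isomorphism. Likewise, $\mathcal D\cap W_+$ is dense in $W_+$, and $L^*:W_+\to H_0'$ is an isomorphism.*

*Proof.* By symmetry we only treat $W_-$. Fix $\lambda\ge\lambda_0$ with $\lambda>2\|\operatorname{div}b\|_\infty$, and set
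$$P_\pm:=-\operatorname{div}(A\nabla\,\cdot\,)\pm Y+\lambda.$$
Any $\varphi\in C^\infty(\overline\Omega)$ is a difference of two positive smooth functions. By Proposition 3.2, the equation $P_\pm z=\varphi$ thus has a solution in $\mathcal D\cap W_\mp$.

**Step 1.** *Injectivity of $P_+$.* Let $u\in W_-$ satisfy $P_+u=0$, and let $z\in\mathcal D\cap W_+$ solve $P_-z=\varphi$. By (4.2), $[z,z]\le0$. Testing the equation with $z$ then gives $\|z\|_{L^2}\le\frac2\lambda\|\varphi\|_{L^2}$. Since $\gamma u\,\gamma z=0$, formula (4.2) also gives $[u,z]=0$. Therefore
$$0=\langle P_+u,z\rangle=\int_\Omega u\varphi-\int_\Omega uz\operatorname{div}b.$$
As $\varphi$ is arbitrary, $\|u\|_{L^2}\le\frac2\lambda\|\operatorname{div}b\|_\infty\|u\|_{L^2}$. Thus $u=0$.

**Step 2.** *Surjectivity and density.* For $z\in\mathcal D\cap W_-$, formulas (4.2) and (5.2) control $\|z\|_H$ and the trace, and the equation then controls $Yz$:
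$$\|z\|_W+\|\gamma z\|_{L^2(m)}\lesssim\|P_+z\|_{H_0'}.$$
Given $f\in H_0'$, approximate it by smooth functions. The corresponding solutions in $\mathcal D\cap W_-$ converge in $W$, and their traces converge in $L^2(m)$. Their limit is a solution of $P_+u=f$ in $W_-$. By Step 1, every $u\in W_-$ is obtained in this way. This proves the density and the formula for $[u,u]$, and shows that $P_+:W_-\to H_0'$ is an isomorphism.

**Step 3.** *General $c$.* Let $L_t:=(1-t)P_++tL$. By Step 2 and (5.2), $\|u\|_W\lesssim\|L_tu\|_{H_0'}$ on $W_-$, uniformly in $t\in[0,1]$. The method of continuity concludes the proof. ∎

*Proof of Theorem 3.* Let $f^\pm$ be the positive and negative parts of $f$. Apply Proposition 3.2 to $J_\varepsilon f^\pm+\varepsilon$ and subtract the two solutions. This gives $u_\varepsilon\in W_-$ with
$$Lu_\varepsilon=J_\varepsilon f,\qquad\|u_\varepsilon\|_{BV}\lesssim\|f\|_{BV}+\varepsilon.$$
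By Proposition 5.1, $u_\varepsilon$ converges in $W$ to the unique solution of $Lu=f$ in $W_-$. The estimate follows by lower semicontinuity. ∎

### 5.2. General inflow data

We must now show that data can be prescribed on the whole of $\Gamma_-$, including its part inside $K$. We use a logarithmic test function, as in Moser's proof of the Harnack inequality.

**Lemma 5.2.** *There is $z\in\mathcal D$ such that $\gamma z>0$ a.e. on $\Gamma_-$.*

*Proof.* Let $z\ge0$ be the solution of $P_-z=1$ given by Proposition 3.2. Take $\theta\in\mathcal V$ and test the equation with $\theta^2/(z+\delta)$. The diffusion term satisfies
$$Xz\cdot X\frac{\theta^2}{z+\delta}=\frac{2\theta\,X\theta\cdot Xz}{z+\delta}-\frac{\theta^2|Xz|^2}{(z+\delta)^2}\le|X\theta|^2.$$
For the transport term, we use (2.1) with the weight $\theta^2$ and $\Psi_\delta(s):=\log(1+s/\delta)$. We obtain
$$\int_\Omega\frac{\theta^2}{z+\delta}+\int_\Gamma\Psi_\delta(\gamma z)\theta^2\,b\cdot\nu\le\int_\Omega\big(|X\theta|^2+\lambda\theta^2\big)+\int_\Omega\Psi_\delta(z)\operatorname{div}(b\theta^2).$$
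As $\delta\to0$, all terms but the first are $O(|\log\delta|)$. Since $\theta$ is arbitrary, this forces $z>0$ a.e. in $\Omega$.

Now discard the first term and divide by $|\log\delta|$. On $[0,\|z\|_\infty]$, the functions $\Psi_\delta/|\log\delta|$ converge boundedly to $\mathbf 1_{\{s>0\}}$. Hence
$$\int_{\Gamma\cap\{\gamma z>0\}}\theta^2\,b\cdot\nu\le\int_\Omega\operatorname{div}(b\theta^2)=\int_\Gamma\theta^2\,b\cdot\nu.$$
Taking $\theta=\varphi\theta_*$ with arbitrary smooth $\varphi$, we conclude that $b\cdot\nu\ge0$ a.e. on $\Gamma\cap\{\gamma z=0\}$. ∎

*Proof of Theorem 2.* Uniqueness follows from Proposition 5.1.

The space $\{u\in W;\ \gamma u\in L^2(m)\}$ is complete for its natural norm, by the continuity of $\gamma$. Let $\mathcal Z$ be the closure of $\mathcal D$ in it. Formula (4.2) extends to $\mathcal Z\times\mathcal Z$. By (5.2), every $u\in\mathcal Z$ therefore satisfies (1.6) with $f=Lu$ and $g=\gamma u|_{\Gamma_-}$. It follows that the map
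$$\mathcal Z\to H_0'\times L^2(\Gamma_-,m),\qquad u\mapsto(Lu,\gamma u|_{\Gamma_-})$$
is bounded below, and so has closed range.

By Proposition 5.1, $W_-\subset\mathcal Z$ and the range contains $H_0'\times\{0\}$. It also contains the pairs $(L(\varphi z),\varphi\gamma z|_{\Gamma_-})$, where $z$ is given by Lemma 5.2 and $\varphi$ is smooth. Their second components are dense in $L^2(\Gamma_-,m)$. Hence the map is onto. ∎

### 5.3. Back to Fichera's formulation

*Proof of Theorem 1.* Let $U:=\partial\Omega\setminus K$. The elements of $\mathcal T$ are exactly the $C^1(\overline\Omega)$ functions vanishing on $K$, and $U\cap\Sigma_\pm=U\cap\Gamma_\pm$. By (5.1), the formulation (1.4) is equivalent to $u\in W$, $Lu=f$ and
$$[u,v]=\int_{U\cap\Gamma_+}u_+v\,dm-\int_{U\cap\Gamma_-}gv\,dm\qquad\text{for all }v\in\mathcal T. \tag{5.3}$$

**Step 1.** *Existence, and necessity of (1.5).* Let $h\in L^2(\Gamma_-\cap K,m)$ be arbitrary. Apply Theorem 2 with inflow data equal to $g$ on $\Gamma_-\cap U$ and to $h$ on $\Gamma_-\cap K$. By (4.2), the solution satisfies (5.3) with $u_+=\gamma u$ on $U\cap\Gamma_+$. Different choices of $h$ give different solutions. If (1.5) fails, the space of such $h$ has infinite dimension.

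For sufficiency, let $u$ be a weak solution with $f=0$ and $g=0$. We will show that $\gamma u=0$ on $U\cap\Gamma_-$. Under (1.5) this means $u\in W_-$, and Proposition 5.1 then gives $u=0$.

**Step 2.** *Sufficiency under (P).* Fix $x\in U\setminus S$ with $(b\cdot\nu)(x)<0$. Let $v\in\mathcal T$ be nonnegative, and supported so close to $x$ that $b\cdot\nu<0$ on $\partial\Omega\cap\operatorname{supp}v$. Apply (4.1) with $z=v$ and
$$\beta(s)=k\tanh\big((\sqrt{1+s^2}-1)/k\big).$$
The right side is bounded uniformly in $k\ge1$. By Fatou's lemma, $v\gamma u\in L^1(m)$. Now (4.2) and (5.3) give $\int v\,\gamma u\,dm=0$. Thus $\gamma u=0$ near $x$.

**Step 3.** *Sufficiency under (L).* Let $\chi\in\mathcal T$ and $z\in\mathcal D\cap W_+$. The functions $\chi J_\varepsilon z$ belong to $\mathcal T$, and they converge to $\chi z$ in $W$ by Lemma 1.4. On $\Gamma_+$, they are uniformly bounded and tend to zero in measure. So (5.3) gives
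$$[\chi u,z]=[u,\chi z]=0.$$
Let $w\in W_-$ solve $Lw=L(\chi u)$. By (4.2), $[w,z]=0$. By (5.1), it follows that
$$\langle L^*z,\chi u-w\rangle=0.$$
The elements $L^*z$ are dense in $H_0'$ by Proposition 5.1. Hence $\chi u=w\in W_-$. As $\chi\in\mathcal T$ is arbitrary, $\gamma u=0$ on $U\cap\Gamma_-$. ∎

## Appendix A. Proofs of the functional analysis lemmas

*Proof of Lemma 1.3.* By mollifying and adding a small multiple of $I$, it suffices to treat a smooth positive definite $A$. Let $M:=\|\nabla^2A\|_\infty$. For a fixed unit vector $h$, Taylor's formula for the nonnegative function $Ah\cdot h$ gives
$$|\partial_kA\,h\cdot h|^2\le C_nM\,Ah\cdot h.$$
At a given point, write all matrices in an orthonormal basis in which $\sigma=\operatorname{diag}(s_i)$. By polarization, $|(\partial_kA)_{ij}|\le C_n\sqrt M(s_i+s_j)$. Differentiating $\sigma^2=A$ once and twice gives
$$(s_i+s_j)(\partial_k\sigma)_{ij}=(\partial_kA)_{ij},$$
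$$(s_i+s_j)(\partial_k\partial_l\sigma)_{ij}=\big(\partial_k\partial_lA-\partial_k\sigma\,\partial_l\sigma-\partial_l\sigma\,\partial_k\sigma\big)_{ij}.$$
The first identity bounds $\nabla\sigma$. The second then bounds the entries $s_j(\partial_k\partial_l\sigma)_{ij}$ of $(\partial_k\partial_l\sigma)\sigma$. ∎

*Proof of Lemma 1.4.* The usual commutator lemma does not apply to $X$, because $\sigma$ need not be Lipschitz up to the boundary. We give a substitute. Consider, for $u\in H$, the condition
$$\int_\Omega\big(\sigma Xu\cdot\psi+u\operatorname{div}(A\psi)\big)=0\qquad\text{for all }\psi\in C^1(\overline\Omega;\mathbb R^n). \tag{A.1}$$
It holds for $u\in H_0$ by density. When $\psi$ has compact support in $\Omega$, the identity holds for every $u\in H$.

**Step 1.** *A pointwise bound.* Let either $T=J_\varepsilon$ and $u\in H$, or $T=J_\varepsilon^*$ and $u\in H$ satisfying (A.1). The kernel $k(x,y)$ of $T$ vanishes for $|x-y|>R\varepsilon$, for some fixed $R$, and
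$$|k|+\varepsilon|\nabla_yk|+|\nabla_xk+\nabla_yk|\lesssim\varepsilon^{-n}.$$

Fix $x\in\Omega$. Set $\tau:=\varepsilon$ if (L) fails, $T=J_\varepsilon^*$ and $\operatorname{dist}(x,\partial\Omega)\le(2R+1)\varepsilon$. In all other cases, set $\tau:=\varepsilon^2$. Let $A_\tau:=A+\tau I$. For $y\in\Omega\cap\operatorname{supp}k(x,\cdot)$, we claim that, as quadratic forms,
$$A(x)\lesssim A_\tau(y),\qquad\pm\varepsilon\,\partial_lA(y)\lesssim A_\tau(y). \tag{A.2}$$
If $\tau=\varepsilon$, this holds because $A$ is Lipschitz. If $\tau=\varepsilon^2$, then $A$ is nonnegative at the points $2y-x$ and $y\pm\varepsilon e_l$. According to the case, this follows from (L), from (1.7), or from the position of $x$. Then (A.2) follows from
$$A(x)+A(2y-x)\le2A(y)+C\varepsilon^2I,\qquad0\le A(y)\pm\varepsilon\,\partial_lA(y)+C\varepsilon^2I.$$

By (A.2), the matrices $\sigma(x)A_\tau(y)^{-1/2}$ and $\varepsilon A_\tau^{-1/2}(\partial_lA)A_\tau^{-1/2}(y)$ are bounded. Hence $G(y):=\sigma(x)A_\tau(y)^{-1}$ satisfies
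$$|G(y)\sigma(y)|\lesssim1,\qquad|G|+\varepsilon|\nabla G|\lesssim\tau^{-1/2}.$$
Since $\sigma(x)=GA+\tau G$, we have, with divergences taken row by row,
$$\sigma(x)\nabla_yk=\operatorname{div}_y(kGA)+\tau\operatorname{div}_y(kG).$$
Using the rows of $kG$ as test fields in (A.1),
$$-\int_\Omega u\,\sigma(x)\nabla_yk\,dy=\int_\Omega kG\sigma Xu\,dy-\tau\int_\Omega u\operatorname{div}_y(kG)\,dy.$$
Together with the bounds on $k$, this gives
$$|XTu(x)|\lesssim\varepsilon^{-n}\int_{\Omega\cap B(x,R\varepsilon)}\Big(|Xu|+\frac{\sqrt\tau}{\varepsilon}|u|\Big).$$
The set of points $x$ where $\tau=\varepsilon$ has measure $O(\varepsilon)$. Therefore
$$\|J_\varepsilon u\|_H\lesssim\|u\|_H,\qquad\|J_\varepsilon^*u\|_H\lesssim\|u\|_H+\|u\|_\infty, \tag{A.3}$$
where the second bound assumes (A.1). Under (L), the term $\|u\|_\infty$ can be omitted.

**Step 2.** *Items 1 and 2.* By (A.3), $J_\varepsilon u\rightharpoonup u$ in $H$. So $C^\infty(\overline\Omega)$ is weakly dense in $H$, hence dense. Strong convergence is clear for smooth $u$, and it extends to $H$ by (A.3).

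Similarly, a bounded $u\in H$ satisfying (A.1) is the weak limit of $J_\varepsilon^*u\in C_c^\infty(\Omega)$, so it lies in $H_0$. For $u\in H\cap BV$, the left side of (A.1) equals $\int_{\partial\Omega}u\,A\nu\cdot\psi$. As $A\nu\ne0$ exactly on $\Sigma_{\rm nc}$, item 2 follows.

**Step 3.** *Item 3.* By (A.3), $J_\varepsilon$ is uniformly bounded from $H_0'$ to $E'$, and under (L) from $H_0'$ to itself. Since $L^2$ is dense in $H_0'$, we get $J_\varepsilon Yu\to Yu$ in the required norm.

Friedrichs' lemma [14] states that the commutator of a Lipschitz vector field with a mollifier tends to zero strongly on $L^2(\mathbb R^n)$. We apply it to the zero extension of $u$. Using (1.7) and $\sum_\alpha Y\chi_\alpha=0$ in $\Omega$, we obtain $YJ_\varepsilon u-J_\varepsilon Yu\to0$ in $L^2(\Omega)$. ∎

*Proof of Lemma 1.5.* Choose a sequence $\theta_i\in\mathcal V$ which maximizes the area of $\bigcup_i(\partial\Omega\cap\{\theta_i\ne0\})$. This union is $\Gamma$. Since $\mathcal V$ is a Banach space stable under products, we can take $\theta_*=\sum_it_i\theta_i^2$ with $t_i>0$ small enough.

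Let $z\in E\cap BV$. We use the Meyers–Serrin construction, in the form given for $BV$ functions in [15, Theorem 1.17]. Take a locally finite partition of unity $\zeta_i\in C_c^\infty(\Omega)$ with bounded overlap. For standard mollifiers $\varrho_i$, set
$$r_i:=\varrho_i*(\zeta_iz)-\zeta_iz,\qquad r_i':=\varrho_i*(z\nabla\zeta_i)-z\nabla\zeta_i.$$
Choose their radii so small that the supports remain compact in $\Omega$, locally finite and of bounded overlap, and that
$$\|r_i\|_H+\big\|r_i/\operatorname{dist}(\cdot,\partial\Omega)\big\|_{L^1}+\|r_i'\|_{L^1}\le2^{-i}.$$
This is possible by Friedrichs' lemma, as $\sigma$ is locally Lipschitz in $\Omega$. The function $\widetilde z:=z+\sum_ir_i$ belongs to $E$, and
$$\nabla\widetilde z=\sum_i\varrho_i*(\zeta_iDz)+\sum_ir_i'\in L^1(\Omega).$$
Thus $\widetilde z\in\mathcal V$. Since $(\widetilde z-z)/\operatorname{dist}(\cdot,\partial\Omega)$ is integrable, $z$ and $\widetilde z$ have the same trace [7, Section 3.8]. This trace vanishes outside $\Gamma$. ∎
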